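\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\red}{\operatorname{red}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SL}{\operatorname{SL}_2(\CC)}
\newcommand{\GL}{\operatorname{GL}_2(\CC)}
\newcommand{\pal}{\text{---}}
\newcommand{\vx}[1]{\stackrel{-#1}{\circ}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\wh}{\widehat}

\title[Mori conic bundles with a reduced boundary]
{A short proof of Prokhorov's theorem on Mori conic bundles
with a reduced boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

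\begin{document}
\begin{abstract}
We give a short proof of Prokhorov's theorem on complements and cyclic
covers of Mori conic bundles carrying a vertical divisor $S$ with $K_X+S$
plt. All the cases are read off from one divisibility, $kh\mid 4$.
The proof also yields a case which is missing from the original statement.
\end{abstract}
\maketitle

\section*{Introduction}
Let $f\colon (X\supset C)\to (Z\ni o)$ be an analytic germ of a Mori conic
bundle. Thus $X$ is a terminal threefold, $Z$ is a normal surface, the
fibers of the contraction $f$ are curves, $-K_X$ is $f$-ample and
$C=f^{-1}(o)_{\red}$. Suppose that $C$ is irreducible and that $K_X+S$ is
plt, where $S$ is the preimage of a curve through $o$. Prokhorov
\cite[Theorem 2.11]{P} proved that $K_X+S$ is $1$- or $2$-complementary,
and described $f$ as a cyclic quotient according to the type of $S$.
We reprove both parts (Theorem~\ref{main}).

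The proof in \cite{P} begins by classifying all extremal contractions of
log terminal surfaces to curves by means of the log minimal model program
(see also \cite[Ch.~7]{P2} and, for a combinatorial method,
\cite[\S 11]{KeM}). It then treats the five types separately. For this it
needs Brieskorn's list of quotient singularities, the list of log canonical
surface pairs, the recursive description of the chains of class $T$, and
the classification of quotients of conic bundles \cite[Theorem 2.4]{P1}.
Later, the case of a Cartier divisor $S$ was studied by similar methods in
\cite{P3}. Mori and Prokhorov \cite{MP} classified the germs with
irreducible $C$ and singular $Z$, with no divisor $S$ given, using the
technique of Mori's flip theorem.

None of these results is used here. We take from \cite{P} the two cyclic
covers \ref{hat} and \ref{cover}, the idea of extending complements from
$S$, and the use of singularities of class $T$, including the comparison
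of $(q+1)^2$ with $(q-1)^2$, which appears there for toric $S$.
The simplification comes from resolving the singularities \emph{after} the
base change which makes the fiber of $S$ reduced. The resolved fiber is
still reduced, and the Galois group is transitive on its $k$ leaves. This
fixes its shape, and a complement can be written down directly. A count of
scalar matrices then shows, for all types at once, that $kh$ divides $4$,
where $h$ is the multiplicity of the central fiber on the cover of $X$.
Sect.~1 contains these arguments, and Sect.~2 transfers the result to $X$.

Assertions (iii) and (iv) of \cite[Theorem 2.11]{P} need a correction:
the cover can be a usual conic bundle whose central fiber is a double
line. Example~\ref{counter} shows that this happens, and we prove that it
is the only case to be added (see Remark~\ref{compare} for the conventions
on graphs). The assertions about complements are unaffected.

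\subsection*{Notation}
All spaces are complex analytic germs along the central fiber, and
contractions are projective. The index of a variety is the least $m>0$
such that $mK$ is Cartier. Let $S$ be a reduced divisor, possibly zero.
Following \cite{Sh}, we call $K_X+S$ \emph{$n$-complementary} if
$K_X+S+B$ is lc for some $B$ with $nB\in|-n(K_X+S)|$.

We use the following standard facts.
\begin{itemize}
\item
Let $D$ be a $\QQ$-Cartier Weil divisor on a klt variety $X$. Then
$\OOO_X(D)$ is Cohen--Macaulay \cite[5.25]{KM}. If $D-K_X$ is $f$-ample,
then $R^if_*\OOO_X(D)=0$ for $i>0$ (\cite[1-2-5]{KMM}, \cite{N}).
\item
The properties klt, plt and lc pass in both directions along a finite
cover which is \'etale in codimension $1$. Such a cover of a terminal
variety is terminal \cite[5.20]{KM}.
\item
Let $X$ be smooth in codimension $2$. If $K_X+S$ is plt, then $S$ is
normal. If $S$ is normal and $B\ge0$ is $\QQ$-Cartier and has no common
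component with $S$, then a $\QQ$-Cartier divisor $K_X+S+B$ is plt near $S$
if and only if $K_S+B|_S$ is klt \cite[5.50, 5.51]{KM}.
\item
A klt surface point is $\CC^2/G$, where $G\subset\GL$ is finite and acts
freely outside $0$. The group $G$ is cyclic if and only if the exceptional
curves of the minimal resolution form a chain. The point is then
$\frac1n(1,q)$, where $n/q=[b_1,\dots,b_\ell]$ is the Hirzebruch--Jung
fraction and the $-b_i$ are the self-intersection numbers.
\end{itemize}
A surface point is \emph{of class $T$} if it is smooth, Du Val, or of type
$\frac1n(1,q)$ with $n\mid(q+1)^2$. The only special result we need is
local, and it is used in \cite{P} as well: \emph{a quotient surface
singularity with a one-parameter $\QQ$-Gorenstein smoothing is of class
$T$} (\cite[3.10]{KSB}, see also \cite{LW}).

\section{Two-dimensional contractions with a cover of class $T$}

\subsection{Notation}
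\label{not1}
Let $f\colon(S\supset C)\to(R\ni o)$ be a contraction of a klt surface
onto a smooth curve, with $-K_S$ ample over $R$ and $C=f^{-1}(o)_{\red}$
irreducible. The types of \cite{P} are defined as follows. The surface $S$
is of type $A^*$ if $K_S+C$ is plt, and of type $D^*$ if $K_S+C$ is lc but
not plt. If $K_S+C$ is not lc, then $S$ is of type $A^{**}$ when $K_S$ is
$1$-complementary, of type $D^{**}$ when $K_S$ is $2$- but not
$1$-complementary, and of type $E_6^*$ otherwise.

\begin{example}
\label{toric}
A diagonal action of $\ZZ_n$ on $\PP^1\times\CC^r$ gives a \emph{toric}
contraction $(\PP^1\times\CC^r)/\ZZ_n\to\CC^r/\ZZ_n$.

Every action of $\ZZ_n=\langle\gamma\rangle$ on a $\PP^1$-bundle over
$(\CC^r,0)$ is diagonal in suitable coordinates. Indeed, diagonalize the
action on the base and choose two fixed points on the central fiber. By
Cartan's linearization lemma, each of them lies on an invariant section.
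Let $w$ be a fiber coordinate having these sections as its zero and its
pole. Then $\gamma^*w/w$ is a unit on the base. If $\lambda$ is its value
at $0$, replace $w$ with $\sum_{i=1}^n\lambda^{-i}(\gamma^i)^*w$.
\end{example}

\subsection{Construction}
\label{hat}
Write $f^*o=NC$. Let $\wh R\to R$ be the cover $t\mapsto t^N$, and let
$\wh S$ be the normalization of $S\times_R\wh R$. The Galois group
$\Gamma=\langle\gamma\rangle\simeq\ZZ_N$ acts on $t$ by a faithful
character. The cover $\wh S\to S$ is \'etale in codimension $1$, so $\wh S$
is klt and $-K_{\wh S}$ is ample over $\wh R$. The fiber $\wh C=\dv(t)$ is
reduced, and $\Gamma$ is transitive on its components. Let $k$ be their
number.

Fix a factorization $N=dh$ and put $S'=\wh S/\langle\gamma^d\rangle$.
This is the normalized base change of $S$ of degree $d$. Its central fiber
is $hC'$ with $C'$ reduced. Throughout this section we assume that
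\[
\text{\emph{all points of $S'$ are of class $T$.}}
\]
Let $\pi\colon Y\to\wh S$ be the minimal resolution and put
$F=\pi^*\wh C$. The group $\Gamma$ acts on $Y$. Since $Y$ is obtained by
blowing up a $\PP^1$-bundle over $\wh R$, the support of $F$ is a tree of
smooth rational curves with normal crossings.

\begin{lemma}
\label{tree}
\begin{enumerate}
\item[(i)]
The fiber $F$ is reduced. If $k=1$, then $\wh S=Y$ is a $\PP^1$-bundle.
\item[(ii)]
If $k>1$, then the leaves of $F$ are the proper transforms of the
components of $\wh C$. The other components form a chain
$E_1,\dots,E_\ell$ of odd length. If $\ell>1$, then $\gamma$ reverses the
chain, and each of $E_1$, $E_\ell$ meets $k/2$ leaves.
\item[(iii)]
$S$ is of type $A^*$ if and only if $k=1$, and of type $D^*$ if and only
if $k=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $F$ is not reduced, and consider the last blow-up which
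creates a multiple component. No later center lies on this component, so
it is a $(-1)$-curve on $Y$. Hence it is not contracted by $\pi$, which is
impossible because $\wh C$ is reduced.

Now $F\cdot E=0$ shows that \emph{$-E^2$ is the valence of $E$} for every
component $E$ of $F$. Write $\pi^*K_{\wh S}=K_Y+\Delta$, where
$\Delta\ge0$. A component is non-exceptional if and only if
$K_Y\cdot E<0$. When $F$ is reducible, this means that $E^2=-1$, i.~e.
that $E$ is a leaf. In particular, $F$ is irreducible if $k=1$.

(ii) First, no $\sigma\in\Gamma$ interchanges the two branches at a node
of $F$. Otherwise, in local coordinates with $t=xy$, the linear part of
$\sigma$ is $(x,y)\mapsto(\alpha y,\beta x)$. Then
$\sigma^*t=\alpha\beta t$, and the linear part of $\sigma^2$ is the scalar
$\alpha\beta$. So $\sigma$ and $\sigma^2$ have the same order, although
the order of $\sigma$ is even.

In particular, $F$ does not consist of two leaves only. Removing the
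leaves gives a non-empty connected tree, which is contracted to the only
singular point $\wh P$ of $\wh S$. Let $P'\in S'$ and $P\in S$ be its
images. These three points are quotients of $\CC^2$ by groups
\[
\wh G\subset G'\subset G\subset\GL,\qquad
G/\wh G=\Gamma,\qquad G'/\wh G=\langle\gamma^d\rangle .
\]
By assumption $G'$ is cyclic or lies in $\SL$, and so the same holds for
$\wh G$. In the first case the exceptional curves form a chain. In the
second case they are $(-2)$-curves, so they have valence $2$ and again
form a chain.

Each end of the chain meets a leaf. By transitivity every leaf meets an
end, and if $\ell>1$, then $\gamma$ interchanges the ends. Finally,
$\ell$ is odd, since otherwise $\gamma$ would interchange the branches at
the middle node.

(iii) We have $\pi^*(K_{\wh S}+\wh C)=K_Y+F+\Delta$. Hence
$K_{\wh S}+\wh C$ is lc if and only if $\Delta=0$. This means that all
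exceptional curves have valence $2$, i.~e. $k\le2$. It is plt if and only
if there are no exceptional curves, i.~e. $k=1$. The same then holds for
$K_S+C$.
\end{proof}

We keep the notation $\ell$, $P$, $\wh G$, $G'$, $G$ whenever $k>1$.

\begin{lemma}
\label{compl}
$K_S$ is $2$-complementary. If $k=1$ or $\ell=1$, then it is
$1$-complementary.
\end{lemma}

\begin{proof}
We choose an invariant chain $D\subset F$ and extend it at both ends by
sections $B_1$, $B_2$ of $Y\to\wh R$. As in \ref{toric}, a subgroup fixing
a smooth point of $F$ preserves a section through that point.

If $k=1$, put $D=F$, and if $\ell=1$, put $D=E_1$. Take two fixed points
of $\Gamma$ on $D$. They are not nodes of $F$, because the nodes, if any,
form an orbit of length $k>1$. Let $B_1$, $B_2$ be invariant sections
through them.

If $\ell>1$, put $D=F$ for $k=2$ and $D=\sum E_i$ for $k>2$. On an end
component of $D$, the element $\gamma^2$ fixes the point of intersection
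with the rest of $D$, and at least one more point. The latter is not a
node of $F$, because the remaining nodes on this component, if any, form a
$\gamma^2$-orbit of length $k/2>1$. Let $B_1$ be a $\gamma^2$-invariant
section through it, and put $B_2=\gamma(B_1)$.

In all cases $\Theta=B_1+D+B_2$ is an invariant chain with normal
crossings. The degree of $K_Y+\Theta$ is $-2+2=0$ on each component of $D$,
and $-1+1=0$ on each remaining leaf. As $H^1(Y,\OOO_Y)=0$, there is a
$2$-form $\omega$ with divisor $-\Theta$, unique up to a unit on $\wh R$.
Normalize it so that its residue on $B_1$ is $dt/t$. By the residue theorem
on the fibers, its residue on $B_2$ is $-dt/t$. Therefore
$\gamma^*\omega=\omega$ if $\gamma$ preserves $B_1$, and
$\gamma^*\omega=-\omega$ otherwise.

The divisor $K_{\wh S}+\pi_*\Theta$ is trivial and pulls back to
$K_Y+\Theta$, so it is lc. It is the pull-back of $K_S+B$ for a reduced
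divisor $B$, and $K_S+B$ is lc too. The form $\omega^{\otimes2}$ descends
to $S$, whence $2(K_S+B)\sim0$. If $k=1$ or $\ell=1$, then $\omega$ itself
descends.
\end{proof}

\begin{lemma}
\label{four}
$kh$ divides $4$.
\end{lemma}

\begin{proof}
A common divisor of $(q+1)^2$ and $(q-1)^2$ divides $4$, because
$\gcd(q+1,q-1)$ divides $2$. If $k=1$, then by \ref{toric} the surface
$S'$ has points of types $\frac1h(1,q)$ and $\frac1h(1,-q)$, so $h$ is such
a common divisor.

Let $k>1$ and let $g\in G$ be a lift of $\gamma$. Denote by $\mu_m$ the
group of scalar matrices of order $m$. We claim that
\[
\mu_k\subset\wh G\qquad\text{and}\qquad g^k\ \text{is a scalar}.
\]
If $\ell=1$, then $E_1^2=-k$, so $\wh G=\mu_k$ and $E_1=\PP(\CC^2)$. On this
line $g$ is a rotation with an orbit of length $k>1$, so $g^k$ acts
trivially on it. If $\ell=2e+1>1$, then $k=2j$ is even, and $\wh P$
corresponds to the fraction
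\[
[j+1,\underbrace{2,\dots,2}_{2e-1},j+1]=\frac{k(ej+1)}{ke+1}.
\]
Hence $\wh G$ has a subgroup of order $k$, and it acts with weights
$(1,ke+1)$, i.~e. by scalars. Further, $\wh G$ is not scalar, and $g$
permutes its two eigenlines. A diagonal matrix preserves every $E_i$, so
$g$ is antidiagonal and $g^2$ is a scalar. The claim follows.

Let $\mu_c$ be the group of all scalars in $G'$. Then $k\mid c$. Since
$g^d\in G'$, we have $g^{dk}\in\mu_c$, and so
\[
g^{dc}=(g^{dk})^{c/k}\in\mu_k\subset\wh G .
\]
As $\gamma^d$ has order $h$, we get $h\mid c$. Thus $kh\mid c^2$.
If $G'\subset\SL$, then $c\le2$ and we are done. Otherwise $G'$ is of type
$\frac1n(1,q)$ with $n\mid(q+1)^2$. Here $c\mid q-1$, so $kh\mid(q-1)^2$.
Also $kh$ divides $h|\wh G|=n$, so $kh\mid(q+1)^2$.
\end{proof}

In the graphs below, $\bullet$ is a component of $C'$ (a $(-1)$-curve) and
$\circ$ is an exceptional curve. The chain $[3,2,\dots,2,3]$ with $m$
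vertices is read as $[4]$ when $m=1$. It resolves the point
$\frac1{4m}(1,2m-1)$, which has index $2$.

\begin{theorem}
\label{list}
Under the assumption of \ref{hat}, one of the following holds. The graphs
are those of the central fiber on the minimal resolution of $S'$.
\begin{enumerate}
\item[(a)]
$(k,h)=(1,1)$, and $S'$ is a $\PP^1$-bundle.
\item[(b)]
$(k,h)=(1,4)$, and $S'\simeq(\PP^1\times\CC)/\ZZ_4$ is toric, with singular
points $\frac14(1,1)$ and $\frac14(1,-1)$.
\item[(c)]
$(k,h)=(2,1)$, $d$ is even, and the graph is
\[
\bullet\pal\vx2\pal\cdots\pal\vx2\pal\bullet
\]
\item[(d)]
$(k,h)=(2,2)$, $d$ is even, and the graph is
\[
\vx2\pal\bullet\pal\vx3\pal\vx2\pal\cdots\pal\vx2\pal\vx3\pal\bullet\pal\vx2
\]
\item[(e)]
$(k,h)=(4,1)$, $d$ is divisible by $4$, and the graph is
\[
\begin{array}{ccccc}
\bullet&&&&\bullet\\
|&&&&|\\
\vx3&\pal&\vx2\pal\cdots\pal\vx2&\pal&\vx3\\
|&&&&|\\
\bullet&&&&\bullet
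\end{array}
\]
\item[(f)]
$k\le2$, $h=2$, the curve $C'$ is irreducible, and $S'$ has only Du Val
singularities.
\end{enumerate}
In {\rm(d)} and {\rm(e)} the middle chain is $[4]$ only if $\ell=1$. In
that case $P\in S$ is a cyclic quotient and $K_S$ is $1$-complementary.
\end{theorem}

\begin{proof}
We go through the pairs allowed by Lemma~\ref{four}. If $h=1$, then
$S'=\wh S$ and $k$ divides $N=d$, so Lemma~\ref{tree} gives (a), (c) or
(e). If $h=4$, then $k=1$ and \ref{toric} gives (b). Let $h=2$.

Suppose that $C'$ is irreducible. Then $K_{S'}\cdot C'=-1$. On the minimal
resolution, $C'$ becomes a $(-1)$-curve, whose canonical degree is also
$-1$. So this curve is disjoint from the discrepancy divisor. Over a
non-Du Val point all discrepancies are negative, so there is no such point.
This is (f).

Suppose that $C'$ is reducible. Then $k=2$, $d$ is even, and the
involution $\sigma=\gamma^d$ preserves every component of the chain $F$.
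Since $\sigma^*t=-t$, exactly one branch at each node is fixed pointwise.
The leaves are not fixed pointwise. So the fixed locus consists of
$E_1,E_3,\dots,E_\ell$ and one isolated point on each leaf. After resolving
the two $A_1$-points of $Y/\sigma$, the fiber is a chain with
multiplicities $1,2,1,\dots,2,1$, hence with self-intersection numbers
\[
-2,\,-1,\,-4,\,-1,\,-4,\,\dots,\,-4,\,-1,\,-2 .
\]
Contracting the images of $E_2,E_4,\dots,E_{\ell-1}$ gives (d).

The middle chain has $(\ell+1)/2$ vertices in (d) and $\ell$ vertices in
(e). If $\ell=1$, then $G=\langle\mu_k,g\rangle$ is abelian, hence cyclic,
and Lemma~\ref{compl} gives a $1$-complement.
\end{proof}

\section{Three-dimensional contractions}
We begin with the usual extension argument (cf.\ \cite[Lemma 2.1]{P}).
On a terminal threefold it needs no resolution.

\begin{lemma}
\label{ext}
Let $f\colon X\to(Z\ni o)$ be a contraction of a terminal threefold, and
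let $S\supset f^{-1}(o)_{\red}$ be a reduced divisor such that $K_X+S$ is
plt and $-(K_X+S)$ is $f$-ample.
\begin{enumerate}
\item[(i)]
If $K_S$ is $n$-complementary, then so is $K_X+S$.
\item[(ii)]
If $S$ is Cartier, then $X$ and $S$ have the same index.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=-n(K_X+S)$. There is an exact sequence
\[
0\longrightarrow\OOO_X(L-S)\longrightarrow\OOO_X(L)
\longrightarrow\OOO_S(-nK_S)\longrightarrow0 .
\]
Indeed, the first two sheaves are Cohen--Macaulay, so their quotient has
depth $2$ at every point of $S$. It agrees with $\OOO_S(-nK_S)$ outside the
finitely many singular points of $X$ and $S$, hence everywhere. If $S$ is
Cartier, this says that $\OOO_X(L)\otimes\OOO_S=\OOO_S(-nK_S)$, and
Nakayama's lemma gives (ii).

The divisor $L-S-K_X=-(n+1)(K_X+S)$ is $f$-ample, so
$R^1f_*\OOO_X(L-S)=0$. Thus an $n$-complement of $K_S$ has the form $B|_S$
with $nB\in|L|$. For $0<\varepsilon<1$ the divisor
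$K_S+(1-\varepsilon)B|_S$ is klt, so $K_X+S+(1-\varepsilon)B$ is plt.
Therefore $K_X+S+B$ is lc.
\end{proof}

\subsection{Notation}
\label{not2}
Let $f\colon(X\supset C)\to(Z\ni o)$ be a Mori conic bundle with
$\rho(X/Z)=1$. By vanishing, $\Pic X\simeq H^2(C,\ZZ)$, so the last
condition says that $C$ is irreducible. Let $R\ni o$ be a curve on $Z$ such
that $K_X+S$ is plt for $S=f^{-1}(R)_{\red}$.

\subsection{Construction}
\label{cover}
The divisor $S$ is $\QQ$-Cartier and does not meet a general fiber. Hence
$S\cdot C=0$, the divisor $-(K_X+S)$ is $f$-ample, and a multiple of $S$ is
principal. Write $dS=\dv(\varphi)$ with $d\ge1$ minimal. Let $X'$ be the
normalization of the cover $s^d=\varphi$; it is irreducible because $d$ is
minimal. Take the Stein factorization
\[
\begin{CD}
X'@>>>X\\
@V{f'}VV@VV{f}V\\
Z'@>>>Z .
\end{CD}
\]
The cover is \'etale over the smooth locus of $X$. So $f'$ is a Mori conic
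bundle, and $f$ is its quotient by the group $\ZZ_d$, which acts on $X'$
freely in codimension $2$. The preimage $S'=\dv(s)$ of $S$ is Cartier and
$K_{X'}+S'$ is plt. Thus $S'$ is normal and klt. The function $s$ defines a
$\QQ$-Gorenstein smoothing of $S'$, so all points of $S'$ are of class $T$.

Since $R^1f'_*\OOO_{X'}=0$, we have $\OOO_{Z'}/(s)=f'_*\OOO_{S'}$, and this
ring is normal. Hence the curve $R'=\{s=0\}$ and the surface $Z'$ are
smooth, and $S'\to R'$ is a contraction. The group $\ZZ_d$ acts faithfully
on $R'$, because an element acting trivially has a fixed point on every
general fiber of $S'\to R'$. So $S\to R=R'/\ZZ_d$ is as in \ref{not1}, and
$S'$ is its normalized base change of degree $d$. As $S'\to S$ is \'etale
in codimension $1$, $d$ divides $N$. We are therefore in the situation of
\ref{hat}.

We speak of the \emph{double line case} if $X'$ has index $1$ and the
central fiber of $f'$ is irreducible of multiplicity $2$. The name is
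justified by the fact that a Mori conic bundle of index $1$ is a usual
conic bundle \cite{Cut}.

\begin{theorem}
\label{main}
In the notation of \ref{not2} and \ref{cover}, the divisor $K_X+S$ is $1$-
or $2$-complementary, and $X'$ has index $1$ or $2$. Moreover:
\begin{enumerate}
\item[(i)]
Type $E_6^*$ does not occur.
\item[(ii)]
For types $A^*$ and $A^{**}$, the divisor $K_X+S$ is $1$-complementary.
\item[(iii)]
For type $A^*$, outside the double line case, either $f$ is toric, or $X'$
has index $2$ and $S'\to R'$ is the toric contraction
$(\PP^1\times\CC)/\ZZ_4\to\CC/\ZZ_4$.
\item[(iv)]
For types $D^*$ and $D^{**}$, the divisor $K_X+S$ is $2$-complementary.
The double line case does not occur for $D^{**}$. Outside that case, $d$ is
even, the central fiber of $f'$ is reducible, and the normal surface $S'$
has the following graph from Theorem~\ref{list}.

Type $D^*$: graph {\rm(c)} if $X'$ has index $1$, and graph {\rm(d)} if it
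has index $2$.

Type $D^{**}$: graph {\rm(e)}, with middle chain different from $[4]$.
\item[(v)]
For type $A^{**}$, the number $d$ is divisible by $4$, and $S'$ has graph
{\rm(e)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{compl}, $K_S$ is $2$-complementary, which gives (i). It is
$1$-complementary for type $A^{**}$ by definition, and for type $A^*$
because then $k=1$. Lemma~\ref{ext}~(i) now gives all the assertions about
complements.

By Lemma~\ref{ext}~(ii), the index of $X'$ equals that of $S'$. It is $1$
in cases (a), (c), (f) of Theorem~\ref{list}, and $2$ in cases (b), (d),
(e). The morphisms $f'$ and $S'\to R'$ have the same scheme-theoretic
central fiber, so (f) is exactly the double line case. Apart from (f),
Lemma~\ref{tree}~(iii) shows that type $A^*$ corresponds to (a) and (b),
and type $D^*$ to (c) and (d). Types $A^{**}$ and $D^{**}$ have $k>2$, so
they belong to (e). For $D^{**}$ the chain $[4]$ is excluded, because $K_S$
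is not $1$-complementary.

It remains to see that $f$ is toric in case (a). The morphism $f'$ is flat,
since $X'$ is Cohen--Macaulay and $Z'$ is smooth, and its central fiber is
$\PP^1$. So $f'$ is a $\PP^1$-bundle, and \ref{toric} applies.
\end{proof}

\begin{remark}
\label{compare}
Assertions (i)--(iv) are those of \cite[Theorem 2.11]{P}, with the double
line case added. Only the graphs (d) and (e) are drawn there, although the
statement allows index $1$, for which the graph is (c). The chain $[4]$ is
discarded there on the ground that $G$ is not abelian. By the last
assertion of Theorem~\ref{list}, it is indeed absent whenever $G$ is not
abelian, and when it is present $K_X+S$ is $1$-complementary.
\end{remark}

The proof in \cite{P} asserts that the central fiber of $f'$ is not
multiple when $X'$ has index $1$. The next example shows that it can be,
and that (iii) and (iv) are false without the exception. The threefolds are
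those of \cite[Example 2.2]{P1}; we only choose the boundary.

\begin{example}
\label{counter}
Let $d\ge1$ be odd, and let $\ZZ_d$ act on the smooth threefold
\[
X'=\{x^2+uy^2+vz^2=0\}\subset\PP^2_{x,y,z}\times\CC^2_{u,v}
\]
with weights $(0,1,-1;-2,2)$. For $d>1$ the quotient $X=X'/\ZZ_d$ has two
singular points, both terminal of type $\frac1d(1,2,-2)$. So
$X\to\CC^2/\ZZ_d$ is a Mori conic bundle with irreducible central fiber.

Choose $a\ge1$ with $d\mid a+1$. The surface $S'=X'\cap\{u=v^a\}$ is
invariant and has only Du Val singularities: $2A_1$ for $a=1$, $A_3$ for
$a=2$, and $D_{a+1}$ for $a\ge3$. Hence $K_X+S$ is plt for $S=S'/\ZZ_d$.
The substitution $v=t^2$, $x=tx_1$ gives
\[
\wh S=\{x_1^2+z^2+t^{2a-2}y^2=0\}.
\]
By Lemma~\ref{tree}~(iii), $S$ is of type $A^*$ for $a=1$ and of type $D^*$
for $a\ge2$.

The germ $X'$ is simply connected, so the smooth locus of $X$ has
fundamental group $\ZZ_d$. Thus for $a\ge2$ the surface $S$ is of type
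$D^*$, but $X$ is not a quotient by a group of even order acting freely in
codimension $2$. For $a=d=1$ the surface $S$ is of type $A^*$, but $X$ has
no cover of index $2$. Nor is $f$ toric, since it has reducible fibers.
\end{example}

\end{document}
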